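\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{Orbifold GUT model with one Higgs doublet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a non-supersymmetric 5-D orbifold GUT which unifies the gauge couplings with one Higgs doublet and no new charged particle below about $7\times10^{12}$ GeV. The work of the eight extra doublets in the model of Brahmachari and Raychaudhuri is done by Kaluza-Klein gauge bosons. The bulk group is $SO(10)$, broken to $SU(5)$ on one brane and to the Pati-Salam group on the other. If the theory is strongly coupled at its cutoff, no threshold parameter is left to adjust and $\alpha_s(M_Z)=0.114\pm0.012$, the error being a dimensional estimate. With one parameter the model also unifies at weak coupling. Baryon number is conserved, and the standard model vacuum is the global minimum of the one-loop Wilson line potential. We derive the thresholds for every simple group containing a standard $SU(5)$. With a minimal Higgs sector and a large brane breaking, $SO(10)$ is the only group whose gauge sector both unifies the couplings and stabilizes the vacuum.
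\end{abstract}

\section{Introduction}

Orbifold boundary conditions can break $SU(5)$ \cite{su5} and remove the colour triplet Higgs without an adjoint scalar \cite{kaw}. They do not by themselves make the three standard model (SM) couplings meet. Brahmachari and Raychaudhuri \cite{br} repaired this with bulk scalars. The simplest case, studied by Brahmachari \cite{bb}, uses only ${\bf 5}$ plets. It has nine light doublets, eight of them at 1.4 TeV, and unifies at $5\times10^{13}$ GeV. Three difficulties remain.

\begin{enumerate}
\item Eight more scalars must be kept light. Their mass is fitted to the gauge couplings, so that no coupling is predicted.

\item The differences of the couplings keep running above the compactification scale \cite{hn}. This Kaluza-Klein (KK) threshold is left out.

\item The $X,Y$ bosons have wave functions $\cos[(2n+1)y/R]$, which do not vanish at $y=0$, where the fermions are placed. Their exchange gives four-fermion operators of strength $\sum_n 2g^2R^2/(2n+1)^2=g^2(\pi R/2)^2$. This corresponds to $M_X\simeq3\times10^{13}$ GeV, while proton stability needs about $4\times10^{15}$ GeV \cite{mq}.
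\end{enumerate}

Other non-supersymmetric orbifold models unify by adding light split multiplets \cite{split}, or by adjusting a power-like threshold from a bulk adjoint scalar \cite{hw}. In asymptotic unification \cite{agut,agut10} the couplings approach each other whatever their low energy values, so no relation among these values follows. In 4-D $SO(10)$ two scales are fitted to the data \cite{bk}.

We remove all three difficulties by enlarging the bulk gauge group. One ${\bf 5}$ plet of bulk gauge bosons has the same logarithmic threshold as 23 scalar ${\bf 5}$ plets, and one ${\bf 10}$ plet is about twice as effective. The ${\bf 10}$ plet contained in $SO(10)$ turns out to supply the shift which the SM needs.

The breaking pattern we use is due to Derm\'\i\v{s}ek and Mafi \cite{dm}. Supersymmetric thresholds for 5-D $SO(10)$ were studied in \cite{kr,al}, and Alciati and Lin found this pattern strongly disfavoured there. Its non-supersymmetric use has been in asymptotic unification \cite{agut10}. The idea of fixing the threshold by strong coupling at the cutoff is that of Hall and Nomura \cite{hn}. To our knowledge the new results are the unification of the pure SM by this threshold, the resulting value of $\alpha_s$, the selection of $SO(10)$ among all simple groups, and the stability of the vacuum for any brane expectation value.

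Space-time is flat, with the fifth coordinate on $S^1/(Z_2\times Z_2')$. The physical interval is $0\le y\le L=\pi R/2$. We write $M_c=1/L$ and $g^2=g_5^2/L$, and call the cutoff $\Lambda$.

\section{GUT symmetry breaking}

The bulk group is $SO(10)$. At $y=L$ the parity $P={\rm diag}(-1_6,+1_4)$ leaves the Pati-Salam group $SU(4)\times SU(2)_L\times SU(2)_R$. At $y=0$ a brane scalar $\chi$ in the ${\bf 16}$ has an expectation value $v$ along the right handed neutrino direction, and leaves $SU(5)$. The common subgroup is that of the SM.

Under $SU(5)$ we have ${\bf 45}={\bf 24}+{\bf 10}+\overline{\bf 10}+{\bf 1}$. At $y=0$ the gauge fields obey $\partial_yA_\mu=\Sigma A_\mu$, where
\begin{equation}
\Sigma=0\ \ {\rm on}\ {\bf 24},\qquad
\Sigma=\sigma\ \ {\rm on}\ {\bf 10}+\overline{\bf 10},\qquad
\Sigma=\tfrac52\sigma\ \ {\rm on}\ {\bf 1},
\end{equation}
and $\sigma\propto g_5^2v^2$. The factor $5/2$ follows by splitting the Casimir of the ${\bf 16}$ as $45/8=20\times\frac14+\frac58$. Without tuning, $\sigma$ is of order $\Lambda$, and we may then set $\sigma=\infty$. We also treat finite $\sigma$.

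The bulk matter is one complex scalar $\Phi$ in the ${\bf 10}$ and, for each family, two fermions $\Psi,\Psi'$ in the ${\bf 16}$ with no kink mass. Table \ref{tab1} lists the boundary conditions. The massless fermions are three SM families with right handed neutrinos. The anomalies of $\Psi$ and $\Psi'$ at $y=L$ cancel each other.

\begin{table}[t]
\centering
\begin{tabular}{llccl}
\hline
Field & Components & $y=0$ & $Z_2'$ & Zero mode\\
\hline
$A_\mu$ (${\bf 24}$) & $(8,1,0)+(1,3,0)+(1,1,0)$ & $+$ & $+$ & SM gauge bosons\\
$A_\mu$ (${\bf 24}$) & $(3,2,-5/6)+{\rm c.c.}$ & $+$ & $-$ & \\
$A_\mu$ (${\bf 10}$) & $(\overline3,1,-2/3)+(1,1,1)+{\rm c.c.}$ & $\sigma$ & $+$ & \\
$A_\mu$ (${\bf 10}$) & $(3,2,1/6)+{\rm c.c.}$ & $\sigma$ & $-$ & scalar $Q$ from $A_5$\\
$A_\mu$ (${\bf 1}$) & $(1,1,0)$ & $5\sigma/2$ & $+$ & \\
$\Phi$ (${\bf 5}$) & doublet, triplet & $+$ & $+,-$ & Higgs doublet\\
$\Phi$ ($\overline{\bf 5}$) & doublet, triplet & $\sigma$ & $+,-$ & \\
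$\Psi$ & $(4,2,1)$, $(\overline4,1,2)$ & $+$ & $+,-$ & $q,\ l$\\
$\Psi'$ & $(4,2,1)$, $(\overline4,1,2)$ & $+$ & $-,+$ & $u^c,d^c,e^c,\nu^c$\\
\hline
\end{tabular}
\caption{Boundary conditions. For fermions the parities and Pati-Salam labels are those of the left handed components.}
\label{tab1}
\end{table}

\subsection{Proton decay problem}

As in \cite{as,agut,agut10}, sharing a family between bulk multiplets allows a conserved baryon number. We impose a global symmetry $F$, with $F(\Psi)=1$, $F(\Psi')=F(\chi)=-1$ and $F(\Phi)=0$. Let $T$ be the $SO(10)$ generator usually called $B-L$, and define
\begin{equation}
B=\tfrac14\,(F+T).
\end{equation}
The expectation value of $\chi$ has $F=-1$ and $T=1$. The Higgs doublet has $F=T=0$. Hence $B$ is unbroken. It equals $1/3$ for $q$, $-1/3$ for $u^c$ and $d^c$, and zero for all leptons. The proton is therefore stable to all orders of perturbation theory, including operators suppressed by the cutoff. Instantons change $B$ by multiples of three, as in the SM.

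\subsection{Doublet triplet splitting}

Both triplets of $\Phi$ are odd at $y=L$ and are heavy. The brane operator $(\chi^\dagger\chi)_{45}(\Phi^*\Phi)_{45}$ separates the ${\bf 5}$ from the $\overline{\bf 5}$. We tune the brane mass of the ${\bf 5}$ to zero and take that of the $\overline{\bf 5}$ to be $\sigma$. Exactly one doublet $H$ is then light. As in \cite{bb}, other mass terms of the bulk scalar are neglected, and the hierarchy problem is not addressed.

The bulk couplings $\Psi\Psi'\Phi$ and $\Psi\Psi'\Phi^*$ respect $F$. They give two arbitrary Yukawa matrices, $Y_u=Y_\nu$ and $Y_d=Y_e$. At $y=0$ the $SU(5)$ invariants ${\bf 10}\,\overline{\bf 5}{}'H^*$ and $\overline{\bf 5}\,{\bf 10}'H^*$ have independent coefficients. The first contributes only to $Y_d$, and the second only to $Y_e$. The largest entry of $Y_e-Y_d$ needed is about $3\times10^{-3}$. This lies within the dimensional estimate \cite{nda} for such a brane coupling, $(24\pi^3/\Lambda L)^{3/2}/16\pi^2\simeq10^{-2}$ at $\Lambda L=450$.

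The operator $(\chi^\dagger\Psi')^2$ gives an arbitrary Majorana matrix for $\nu^c$. All fermion masses and mixings can thus be accommodated, although none is predicted.

\subsection{Stability of the vacuum}

The scalar $Q=(3,2,1/6)$ is a Wilson line and has no tree level potential. We must check that it does not break colour. Cacciapaglia et al.\ \cite{stab} classified stable orbifolds for pure parity conditions, which preserve the rank. Here the rank is reduced, and $\sigma$ is arbitrary.

Integrate out the bulk at fixed boundary values at $y=0$ \cite{pw}. A field which is even or odd at $y=L$ has the Euclidean boundary kernel
\begin{equation}
\Pi_+=p\tanh pL,\qquad \Pi_-=p\coth pL,\qquad \Delta\equiv\Pi_--\Pi_+>0 .
\end{equation}
Up to a constant the gauge contribution to the potential is
\begin{equation}
V=\frac32\int\frac{d^4p}{(2\pi)^4}\,\ln\det(\Pi+\Sigma).
\label{pot}
\end{equation}
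Here $\Pi$ equals $\Pi_\pm$ on the even and odd subspaces, after these have been transported to $y=0$ by the Wilson line.

An SM rotation brings the $3\times2$ matrix $Q$ to two real singular values, which define angles $\theta_1,\theta_2$. Accordingly ${\mathbb R}^{10}={\mathbb R}^4+{\mathbb R}^4+{\mathbb R}^2$, where each ${\mathbb R}^4$ consists of one colour plane and one weak plane. The $SU(5)$ singlet generator is a complex structure $J$, whose commutant is $u(5)$. In the $j$-th block $so(4)=su(2)_++su(2)_-$, and $J$ lies in $su(2)_+$ at an angle $\theta_j$ from the even direction. The eigenvalues of $JP$ on ${\mathbb R}^{10}$ are therefore $\pm ie^{\pm i\theta_j}$ and $\pm i$.

On the adjoint, $J$ and $P$ act as reflections. Each pair of eigenvalues $e^{\pm2i\psi}$ of their product belongs to a plane in which the $u(5)$ direction makes an angle $\psi$ with the even direction. If the plane is orthogonal to $J$, its determinant is
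\begin{equation}
D(\psi)=D_0+\sigma\Delta\sin^2\psi,\qquad D_0=\Pi_+(\Pi_-+\sigma).
\end{equation}

Consider first the 32 generators which connect different blocks. They give the angles $\psi$ and $\pi/2-\psi$, twice each, for $\psi=(\theta_1\pm\theta_2)/2$, $\theta_1/2$ and $\theta_2/2$. Every such pair is smallest at $\theta=0$, because
\begin{equation}
D(\psi)D(\pi/2-\psi)=D(0)D(\pi/2)+\sigma^2\Delta^2\sin^2\psi\cos^2\psi .
\label{pair}
\end{equation}

Of the other 13 generators, the two $su(2)_-$ and the two rotation axes do not depend on $\theta$. There remain two planes with angles $\theta_j$ and the generator of the ${\mathbb R}^2$ block. They are coupled by the rank one mass $5\sigma/2$ along $J$, whose squared components in the three blocks are $2/5$, $2/5$ and $1/5$. Put $u_j=\Delta\sin^2\theta_j$, $D_j=D(\theta_j)$ and $E_j=\Pi_-+\sigma-u_j$. The $5\times5$ determinant is
\begin{align}
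d(\theta)&=D_1D_2\left(\Pi_++\tfrac12\sigma\right)+\sigma\Pi_+(D_1E_2+D_2E_1)\nonumber\\
&=d(0)+\sigma^2\left[\tfrac32D_0(u_1+u_2)+\left(\tfrac12\sigma-\Pi_+\right)u_1u_2\right].
\end{align}
Since $\Pi_+u_2<D_0$, the bracket is positive unless $u_1=u_2=0$.

The matter fields favour the same point. For $\Phi$ the reflection at $y=0$ is $iJ$. The angles are $\theta_j/2$ and $\pi/2-\theta_j/2$, so Eq.~(\ref{pair}) applies again. The fermion boundary conditions at $y=0$ are $SO(10)$ invariant, apart from the Majorana masses. A Majorana brane coupling $\lambda$ adds $-\ln(1+\lambda^2{\cal G}^2)$ to the integrand. Here the boundary propagator ${\cal G}$ is a weighted mean of $\coth pL$ and $\tanh pL$, and it takes the larger value at $\theta=0$. Thus \emph{for every $\sigma>0$ the SM vacuum is the global minimum of the one-loop Wilson line potential.}

We also need the mass of $Q$. For $\sigma=\infty$ it can be found for any bulk group, since only the $su(5)$ block of $\Pi$ then enters Eq.~(\ref{pot}). Let a Wilson line scalar have SM Casimir $C_{\rm SM}$ and belong to an $SU(5)$ multiplet with Casimir $C_5$. The Wilson line turns the SM generators towards odd directions, with total squared angle $C_{\rm SM}|\theta|^2$. It turns the $X,Y$ generators towards even directions, with total squared angle $(C_5-C_{\rm SM})|\theta|^2$. Hence
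\begin{equation}
\delta\ln\det=\left[\frac{C_{\rm SM}}{\sinh^2pL}-\frac{C_5-C_{\rm SM}}{\cosh^2pL}\right]|\theta|^2 .
\end{equation}
The integrals of $x^3/\sinh^2x$ and $x^3/\cosh^2x$ over $x>0$ are $3\zeta(3)/2$ and $9\zeta(3)/8$. The canonical field is $\theta/gL$, so
\begin{equation}
m^2=\frac{9\zeta(3)}{16\pi^2}\,g^2M_c^2\,w,\qquad w=\frac{7C_{\rm SM}-3C_5}{4}.
\label{mass}
\end{equation}
With $C_5=18/5$ for the ${\bf 10}$ and $12/5$ for the ${\bf 5}$ we obtain
\begin{equation}
\begin{array}{c|ccc|cc}
 &(3,2,1/6)&(\overline3,1,-2/3)&(1,1,1)&(1,2,1/2)&(3,1,-1/3)\\
\hline
C_{\rm SM}&21/10&8/5&3/5&9/10&7/5\\
w&39/40&1/10&-33/20&-9/40&13/20
\end{array}
\label{signs}
\end{equation}
For $Q$ the field $\Phi$ adds $1/24$ to $w$, and each heavy neutrino adds at most $1/4$. Taking $g^2=0.30$ gives
\begin{equation}
\kappa\equiv\ln(M_c/m_Q)\simeq2 .
\end{equation}

\subsection{Renormalization group equations}

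We do the calculation for any simple group $G$ which contains an $SU(5)$ generated by long roots. At $y=0$ the group is broken to this $SU(5)$. At $y=L$ the parity $P$ is any involution which acts on $SU(5)$ as in \cite{kaw}.

Roots outside $SU(5)$ have Cartan integers $0,\pm1$ with the roots inside it. The adjoint therefore consists of the ${\bf 24}$, singlets, $n_5$ pairs ${\bf 5}+\overline{\bf 5}$ and $n_{10}$ pairs ${\bf 10}+\overline{\bf 10}$. We can write $P=\eta\,e^{2\pi iT_{3L}}$, where $\eta$ is an involution acting trivially on $SU(5)$. So $\eta=\pm1$ on each pair. For $\eta=+1$ the weak doublet part of the pair is odd, and for $\eta=-1$ the rest is odd. Let $\nu_5$ and $\nu_{10}$ be the sums of $\eta$ over the two kinds of pair.

Put $x_i=2\pi/\alpha_i$ in the $\overline{\rm DR}$ scheme, with $SU(5)$ normalization of hypercharge. A mode of mass $m$ and Dynkin index $T_i$ adds $\beta T_i\ln(\Lambda/m)$ to $x_i$. The coefficient $\beta$ is $-11/3$ for a massless vector, $-7/2$ for a massive vector and $1/6$ for a real scalar. We need the indices of the SM adjoint, of $(3,2,1/6)$ and of $(1,2,1/2)$,
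\begin{equation}
C=(0,2,3),\qquad q=\left(\tfrac1{10},\tfrac32,1\right),\qquad h=\left(\tfrac3{10},\tfrac12,0\right).
\end{equation}
Terms independent of $i$, which include the linear divergence, will be dropped.

The KK sums can be done by the usual determinant method \cite{ck}. The even and odd parts of an $SU(5)$ multiplet have the same boundary condition at $y=0$, and their indices add up to an $i$-independent number. Only the difference of the sums $S=\sum\ln(\Lambda/m)$ over the two towers matters. Let $f$ solve $f''=p^2f$ with the condition at $y=0$. At $p^2=-m^2$ the even modes are the zeros of $f'(L)$, and the odd modes are the zeros of $f(L)$. The ratio of the two determinants is proportional to $f(L)/f'(L)$, so that
\begin{equation}
S_{\rm even}-S_{\rm odd}=\frac12\ln\frac{\Lambda f(L)}{f'(L)}\bigg|_{p\to0}.
\end{equation}
The normalization is a local term at $y=L$. It defines $\Lambda$ as the scale at which the gauge kinetic terms on that brane take given values $\delta_i$. In a zero mode $p$ is replaced by the renormalization scale $\mu$. Define
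\begin{equation}
\tau=\ln\frac{M_c}{\mu},\qquad \ell=\ln\Lambda L,\qquad \rho=\ln\left(1+\frac1{\sigma L}\right).
\end{equation}
For $f=\cosh py$ the difference is $\tau+\ell/2$. For the brane mass condition $f\to1+\sigma y$, and the difference is $(\ell+\rho)/2$. The contributions to $x_i(\mu)$ are as follows.

\begin{enumerate}
\item The ${\bf 24}$ gives
$-\frac72C(\tau+\frac\ell2)-\frac16C(\tau+\ell)=-\frac{11}3C\tau-\frac{23}{12}C\ell$.
The second term on the left corrects $\beta$ for the massless mode.

\item A pair ${\bf 10}+\overline{\bf 10}$ with $\eta=+1$ has an odd part of index $2q$. Its vectors give $\frac72q(\ell+\rho)$, and its Wilson line scalar gives $\frac13q(\ell+\kappa)$. The signs reverse for $\eta=-1$. For a pair ${\bf 5}+\overline{\bf 5}$, replace $q$ by $h$. We use a common $\sigma$ and $\kappa$ for all pairs.

\item The scalar ${\bf 5}$ plet containing $H$ gives $\frac13h(\tau+\frac\ell2)$. Every other scalar ${\bf 5}$ plet with an even doublet and brane mass $\sigma$ gives $\frac16h(\ell+\rho)$. Let there be $n$ scalar ${\bf 5}$ plets in all.

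\item The fermions of Table \ref{tab1} give nothing, since each component of the ${\bf 16}$ has one even tower and one odd tower. Fields on the $y=0$ brane also give nothing. For other groups we assume that the fermions drop out in the same way.
\end{enumerate}

The terms in $\tau$ reproduce the SM running. The SM couplings extrapolated to $M_c$ must therefore satisfy
\begin{equation}
x_i(M_c)=x_0+\delta_i-\frac{23}{12}C_i\ell
+\frac{\nu_{10}q_i+\nu_5h_i}{6}\,(23\ell+21\rho+2\kappa)
+\frac{h_i}{6}\left[n\ell+(n-1)\rho\right].
\label{master}
\end{equation}
This displays the factor 23 quoted in the Introduction. To eliminate $x_0$ we form
\begin{equation}
K=-115x_1+333x_2-218x_3,\qquad A=5x_1-3x_2-2x_3 .
\end{equation}
In the SM, with $b=(41/10,-19/6,-7)$, the combination $K$ does not run at one loop, while $dA/d\ln\mu=-44$. On the vectors $(C,q,h)$, $K$ takes the values $(12,270,132)$ and $A$ takes the values $(-12,-6,0)$. Setting $\delta_i=0$ for the moment, we get
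\begin{align}
K&=N\,(23\ell+21\rho+2\kappa)+(22n-23)\,\ell+22(n-1)\rho,
\qquad N\equiv45\nu_{10}+22\nu_5,
\label{K}\\
A(M_c)&=23\ell-\nu_{10}\,(23\ell+21\rho+2\kappa).
\label{A}
\end{align}
An additional light doublet of mass $m$ would add $44\ln(M_c/m)$ to Eq.~(\ref{K}). This is the term used in \cite{bb}. We shall not need it.

The left hand sides are fixed by experiment. At $m_t=173.34$ GeV, Ref.~\cite{but} gives $g_Y=0.35830$, $g_2=0.64779$ and $g_3=1.1666$, for $\alpha_s(M_Z)=0.1184$. Thus $\alpha_i^{-1}(m_t)=(58.73,\,29.95,\,9.23)$. With $t=\ln(\mu/m_t)$ the two-loop solution is
\begin{equation}
\alpha_i^{-1}(\mu)=\alpha_i^{-1}(m_t)-\frac{b_it}{2\pi}-\frac{\sum_jb_{ij}I_j-d_iI_t}{8\pi^2},
\qquad
b_{ij}=\begin{pmatrix}199/50&27/10&44/5\\ 9/10&35/6&12\\ 11/10&9/2&-26\end{pmatrix}.
\end{equation}
Here $d=(17/10,3/2,2)$, $I_j=(2\pi/b_j)\ln[\alpha_j(\mu)/\alpha_j(m_t)]$ is evaluated at one loop, and $I_t=\int y_t^2\,dt/4\pi$.

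At $\mu=10^{14}$ GeV the one-loop values are $(41.06,\,43.59,\,39.40)$ and $I_j=(0.549,\,0.745,\,1.302)$. We take $I_t\simeq0.9$; the whole top Yukawa term changes $K$ by only ten units. The two-loop shifts are $(-0.18,\,-0.24,\,0.40)$. Subtracting $C_i/12\pi$ to pass to $\overline{\rm DR}$ gives $\alpha_i^{-1}=(40.88,\,43.30,\,39.73)$. Therefore
\begin{equation}
K_{\rm exp}=6640\pm90,\qquad A(M_c)=-31-44\ln\frac{M_c}{10^{14}\,{\rm GeV}} ,
\label{data}
\end{equation}
where the error corresponds to $\pm0.0009$ in $\alpha_s$.

The $SO(10)$ model has $\nu_{10}=1$, $\nu_5=0$ and $n=2$, so that
\begin{equation}
K=1056\,\ell+967\rho+90\kappa,\qquad A(M_c)=-21\rho-2\kappa .
\label{so10}
\end{equation}
Only 44 of the 1056 units come from $\Phi$. For $\sigma=\infty$ we have $\rho=0$ and $\kappa=2$. The solution is $\ell=6.1$, with
\begin{equation}
M_c=5.4\times10^{13}\ {\rm GeV},\qquad \Lambda=2.5\times10^{16}\ {\rm GeV},\qquad m_Q\simeq7\times10^{12}\ {\rm GeV}.
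\end{equation}

The value of $\ell$ can be estimated independently. The 5-D loop expansion parameter at energy $E$ is $\epsilon=h^\vee g^2EL/24\pi^3$, where $h^\vee$ is the dual Coxeter number \cite{nda}. It reaches unity at
\begin{equation}
\ell_s=\ln\frac{24\pi^3}{h^\vee g^2},
\end{equation}
which is $5.74$ for $SO(10)$. If all interactions are strong at this scale, the brane kinetic terms are no larger than a 4-D loop \cite{hn}. This means $\delta_4\sim2$ and $\delta_L,\delta_R\sim1$ for the three Pati-Salam factors. Putting $\ell=\ell_s$ in Eq.~(\ref{so10}) gives $K=6240$, with nothing fitted.

There are two uncertainties. Higher 5-D loops grow linearly with $E$ and matter only near the cutoff. We represent them, together with the uncertainty of $\ell_s$, by $\delta\ell=\pm1$. The brane terms add $333\delta_L-69\delta_R-264\delta_4$ to $K$. Combining these in quadrature gives $\delta K\simeq1230$. At fixed electroweak couplings $\partial K/\partial\alpha_s^{-1}\simeq-2\pi\times218$. Hence $\alpha_s^{-1}(M_Z)=8.45+(6640-K)/1370$, or
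\begin{equation}
\alpha_s(M_Z)=0.114\pm0.012 .
\label{as}
\end{equation}
The measured value is $0.118$. The same calculation for orbifold $SU(5)$ with one doublet gives $K\simeq0$ and $\alpha_s\simeq0.07$. Equation (\ref{as}) rests on the strong coupling assumption, and its error is an order of magnitude estimate.

Unification itself does not need strong coupling. For finite $\sigma$ the lightest new vector has mass $M_V$ given by $M_V\tan M_VL=\sigma$, so that $M_V\sim M_ce^{-\rho/2}$. The scalar $Q$ lies a loop factor below it, and we use $\kappa=2+\rho/2$. An error of one unit in $\kappa$ changes $\ell$ by only $0.09$. Equations (\ref{data}) and (\ref{so10}) then give Table \ref{tab2}. Already when $M_V$ is a third of $M_c$, the couplings unify with $\epsilon(\Lambda)=0.15$. In the weakly coupled cases $\delta_i=0$ is the unification condition, and $\sigma$ is a free parameter.

\begin{table}[t]
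\centering
\begin{tabular}{ccccccc}
\hline
$\sigma L$ & $\rho$ & $\Lambda L$ & $M_c$ (GeV) & $M_V$ (GeV) & $\Lambda$ (GeV) & $\epsilon(\Lambda)$\\
\hline
$\infty$ & 0 & 450 & $5.4\times10^{13}$ & $8.5\times10^{13}$ & $2.5\times10^{16}$ & 1.5\\
1 & 0.69 & 230 & $7.7\times10^{13}$ & $6.6\times10^{13}$ & $1.8\times10^{16}$ & 0.75\\
0.1 & 2.40 & 46 & $1.8\times10^{14}$ & $5.6\times10^{13}$ & $8\times10^{15}$ & 0.15\\
0.03 & 3.54 & 15 & $3.2\times10^{14}$ & $5.5\times10^{13}$ & $5\times10^{15}$ & 0.05\\
\hline
\end{tabular}
\caption{Unification with one Higgs doublet and $\delta_i=0$.}
\label{tab2}
\end{table}

\subsection{Choice of the gauge group}

The simple groups with a long root $SU(5)$ are $SU(5+k)$, $SO(10+k)$, $E_6$, $E_7$ and $E_8$. Their multiplicities $(n_5,n_{10})$ are $(k,0)$, $(k,1)$, $(1,2)$, $(4,3)$ and $(10,5)$, and in each case $h^\vee=5+n_5+3n_{10}$. For a given group $N$ is largest when $\eta=1$. Table \ref{tab3} gives the value of $\ell$ then required by Eq.~(\ref{K}).

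For $SU(5)$ itself $N=0$. Unification at $\ell\le\ell_s=6.2$ without extra light doublets would need about fifty scalar ${\bf 5}$ plets. This explains why the models of \cite{br,bb} need light scalars.

\begin{table}[t]
\centering
\begin{tabular}{llcccc}
\hline
$G$ & Group at $y=L$ & $N$ & Required $\ell$ & $\ell_s$ & Stable\\
\hline
$SU(6)$ & $SU(4)\times SU(2)\times U(1)$ & 22 & 12.4 & 6.0 & no\\
$SU(7)$ & $SU(5)\times SU(2)\times U(1)$ & 44 & 6.3 & 5.9 & no\\
$SU(8)$ & $SU(6)\times SU(2)\times U(1)$ & 66 & 4.1 & 5.7 & no\\
$SO(10)$ & $SO(6)\times SO(4)$ & 45 & 6.1 & 5.7 & yes\\
$SO(11)$ & $SO(7)\times SO(4)$ & 67 & 4.1 & 5.6 & no\\
$E_6$ & $SU(6)\times SU(2)$ & 112 & 2.4 & 5.3 & no\\
\hline
\end{tabular}
\caption{Some groups with $\eta=1$, for $\sigma=\infty$, $n=2$ and $\kappa=2$. The last column refers to gauge loops only.}
\label{tab3}
\end{table}

Now take $\sigma=\infty$, $n\le2$, $\kappa\simeq2$ and $\delta_i=0$, and allow any cutoff with $\ell\le\ell_s+1$. Then \emph{$SO(10)$ with a Pati-Salam brane is the only choice of $G$ and $P$ for which the couplings unify and the gauge loops produce no tachyon.}

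To see this, note first that $\ell\le7.2$ for every group. Equations (\ref{K}) and (\ref{data}) then require $N\ge38$. Next, Eq.~(\ref{signs}) shows that a ${\bf 10}$ plet with $\eta=-1$ has a tachyonic charged singlet, and that a ${\bf 5}$ plet with $\eta=+1$ has a tachyonic doublet. Stability therefore requires $\eta=+1$ on all ${\bf 10}$ plets and $\eta=-1$ on all ${\bf 5}$ plets.

For $SU(5+k)$ this gives $N=-22k$, which fails. For $SO(10+k)$ it gives $N=45-22k$, which leaves only $k=0$. In $E_6$ the commutator of the two ${\bf 10}$ plets is a $\overline{\bf 5}$ plet. Since $\eta$ is an automorphism, it equals $+1$ on this $\overline{\bf 5}$, and the stability condition cannot be met. The same commutator occurs in $E_7$ and $E_8$, which contain $E_6$. This proves the statement. The larger groups might be rescued by further bulk matter or by further unbroken gauge symmetry at $y=0$. We have not constructed such models.

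\section{Conclusions and outlook}

A non-supersymmetric orbifold GUT does not need nine Higgs doublets. One is enough when the bulk group is $SO(10)$. The KK threshold of the gauge field then closes the gap between the SM couplings at $\ell=6.1$, while strong coupling independently suggests $\ell=5.7\pm1$. The fitted TeV mass of \cite{bb} is replaced by the relation (\ref{as}), and the proton is stable.

The scales are consistent with each other. The reduced 5-D Planck mass is $(M_P^2M_c)^{1/3}\simeq7\times10^{16}$ GeV, which lies above $\Lambda$. Since $Y_\nu\simeq Y_u$, a right handed neutrino of mass $M_c$ gives a see-saw mass
\begin{equation}
m_\nu\sim\frac{(80\ {\rm GeV})^2}{5\times10^{13}\ {\rm GeV}}\simeq0.1\ {\rm eV}.
\end{equation}

Several questions are left open. The symmetry $F$ is imposed by hand, and the radius is not stabilized. The scalar $Q$ has $B=\pm1/6$ and cannot decay into SM particles, so the universe must never have been reheated to a temperature near $m_Q$. The error in Eq.~(\ref{as}) is dominated by physics at the cutoff. To reduce it one needs an ultraviolet completion in which $\ell$ and $\delta_i$ can be calculated.

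\end{document}
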